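\documentclass[oneside]{amsart}

\usepackage[hmarginratio={1:1}]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand\CC{\mathcal{C}}
\newcommand\CD{\mathcal{D}}
\newcommand\CG{\mathcal{G}}
\newcommand\CP{\mathcal{P}}
\newcommand\cU{\mathcal{U}}
\newcommand\bB{\mathbf{B}}
\newcommand\bX{\mathbf{X}}
\newcommand\Cat{\mathbf{Cat}}
\newcommand\Set{\mathbf{Set}}
\newcommand\Mod{\operatorname{Mod}}
\newcommand\Fam{\operatorname{Fam}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Mon{\operatorname{Mon}}
\newcommand\el{\operatorname{el}}
\newcommand\id{\mathrm{id}}
\newcommand\iso{\mathrm{iso}}
\newcommand\op{\mathrm{op}}
\newcommand\co{\mathrm{co}}
\newcommand\s{\mathrm{S}}
\newcommand\defword[1]{\textbf{#1}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]
\newtheorem{rmk}[defn]{Remark}
\theoremstyle{plain}
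\newtheorem{thm}[defn]{Theorem}
\newtheorem{propn}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lem}[defn]{Lemma}

\title{Opposites and cores in 2-topoi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Weber's definition of elementary 2-topos postulates a duality involution, while Helfer's requires that every object be built from groupoids and deduces the involution.
  We prove the converse.
  In any 2-category with finite bilimits and a duality involution, every object has a core.
  An exact 2-category admits a duality involution if and only if it satisfies the bicategorical form of Helfer's groupoid axioms, and the involution is then unique up to equivalence.

  We use this circle of ideas to determine which Grothendieck 2-topoi are elementary: for either definition, they are exactly those which can be presented over a $(2,1)$-category.
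  We also prove that a left exact localization of a presheaf $(\infty,2)$-category in which every object has an opposite is $(\infty,1)$-localic, which confirms for these $(\infty,2)$-topoi an expectation of Abell\'an and Martini.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
An \emph{elementary 2-topos} is meant to be a 2-category $\CC$ in which one can do category theory, and little category theory can be done without opposite categories.

The axioms of Weber \cite{Web} and of Helfer \cite{Hel} provide opposites in different ways.
Weber postulates a \emph{duality involution}.
This is an involution $B\mapsto B^\circ$ reversing the 2-cells, together with natural equivalences
\begin{equation}\label{eq:duality}
  \Mod(A\times B,C)\simeq\Mod(A,B^\circ\times C)
\end{equation}
between categories of \emph{modules} (two-sided discrete fibrations), so that a contravariant variable in $B$ can be traded for a covariant one in $B^\circ$.
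Helfer instead requires $\CC$ to be \emph{groupoidant}: every object has a \emph{core}, or maximal subgroupoid, and the objects of $\CC$ correspond exactly to certain internal categories in groupoids.
He then obtains a duality involution by exchanging source and target.

Weber's axiom does not mention groupoids, and appears to be much the weaker of the two.
One might therefore hope that it accommodates some of the many Grothendieck 2-topoi \cite{StrSh,StrSt} in which groupoids are scarce.
The purpose of this paper is to show that it does not.
In an exact 2-category, every duality involution arises by reversing the arrows of internal categories.

\subsection{Cores from opposites}
Our first result (Theorem~\ref{thm:cores}) is that \emph{in a 2-category with finite limits and a duality involution, every object has a core}.
No exponentials, classifiers or colimits are needed.

The construction is easily described in $\Cat$.
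Consider the category of quadruples $(x,b,u,v)$, where $u\colon x\to b$ and $v\colon b\to x$ are arrows of $B$, and where $b$ varies covariantly and $x$ contravariantly.
A morphism to $(x',b',u',v')$ is thus a pair $\xi\colon x'\to x$, $\beta\colon b\to b'$ with
\[
  u'=\beta u\xi\qquad\text{and}\qquad v=\xi v'\beta.
\]
On the full subcategory where $u$ and $v$ are mutually inverse, these equations force $\xi$ and $\beta$ to be invertible, and this subcategory is equivalent to the core of $B$.
It is a finite limit of objects supplied by \eqref{eq:duality}.

The difficulty in a general 2-category is that \eqref{eq:duality} does not tell us how to \emph{compose} $u$ with $v$, since the intermediate variable occurs with both variances.
We resolve this in \S\ref{sec:opposites}, by assembling the generalized elements of $B$ and of $B^\circ$ into a single category.

\subsection{Enough groupoids}
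The existence of cores does not by itself mean that they are large; a non-trivial object of a Grothendieck 2-topos can have an empty core.
Our second result (Theorem~\ref{thm:cover}) shows that, as soon as $\CC$ has pullback-stable images, this cannot happen to an object which has an opposite.
The argument resembles the dual basis lemma for modules over a ring.
The arrows of $B$ which locally factor through an element of $B^\circ$ form an ideal, and \eqref{eq:duality} forces this ideal to contain the identities.

We deduce our main theorem (Theorem~\ref{thm:main}): \emph{an exact 2-category admits a duality involution if and only if it is groupoidant}.
It is even enough that each object separately have an opposite, with no functoriality assumed.
Moreover, the involution, which is an extra structure in Weber's definition, is then unique up to equivalence (Theorem~\ref{thm:regular}).
The example in \S\ref{sec:example} shows that some exactness hypothesis is necessary for both statements, even in the presence of exponentials and a plentiful discrete opfibration (DOF) classifier.

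\subsection{Which Grothendieck 2-topoi are elementary}
In \cite[\S7]{Hel}, it is suggested that every Grothendieck 2-topos satisfies the axioms given there.
We show that \emph{a Grothendieck 2-topos is an elementary 2-topos in the sense of Weber, or in that of Helfer, if and only if it is a left exact localization of the 2-category of presheaves on a $(2,1)$-category} (Theorem~\ref{thm:groth} and Corollary~\ref{cor:elementary}).
For instance, the presheaves on a 2-category with even one non-invertible 2-cell admit no duality involution.
Thus a definition of elementary 2-topos which is to include all Grothendieck 2-topoi must give up opposites as well as the groupoid axioms.

The same argument applies to $(\infty,2)$-categories.
Abell\'an and Martini \cite[\S1]{AM} expect that opposites generally fail to exist in $(\infty,2)$-topoi which are not $(\infty,1)$-localic.
Theorem~\ref{thm:higher} proves this, for opposites in the sense of \eqref{eq:duality}, for all left exact localizations of presheaf $(\infty,2)$-categories.
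Their definition also allows localizations which preserve only oriented pullbacks, and we do not treat those.

\subsection{On strictness}
Both \cite{Web} and \cite{Hel} use strict limits, though the latter argues that the definitive axioms should be weak.
We work with the weak (bicategorical) forms of all notions in \S\S\ref{sec:prelim}--\ref{sec:enough}, and the statements above are to be read in this way.
In \S\ref{sec:groth}, the equivalence of the duality axiom with the groupoid axioms is proven for strict Grothendieck 2-topoi as well, with the definitions exactly as in those papers.
DOF classifiers are constructed only in the weak case.

\subsection{Related work}
The passage from groupoids to opposites is known.
It is in \cite[\S6.1]{Hel} for groupoidant 2-categories, in Shulman's notes \cite{Shu} for exact 2-categories with enough groupoids, and in \cite{AM} for $(\infty,1)$-localic $(\infty,2)$-topoi.
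Our \S\ref{subsec:dense} is a bicategorical rendering of \cite[\S\S6.1--6.2]{Hel}, included for completeness.
Shulman also studies cores in exact 2-categories, and observes that a Grothendieck 2-topos has enough groupoids precisely when it has a $(2,1)$-site.
Abell\'an and Martini construct cores in their $(\infty,2)$-topoi, and give examples with empty cores and an example with no involution.
To my knowledge, the passage from opposites to groupoids is new.
In directed type theory, for example, cores and opposites have been introduced as separate primitives \cite{Nor}.

Modules and their Yoneda lemma are due to Street \cite{StrY,StrF}.
The notions of regularity and exactness are those of \cite{StrSt}, with the effectiveness of covers made part of the definition, as in \cite{BG}.
DOF classifiers for stacks on a 1-site were constructed by Mesiti \cite{Mes}, and classifiers of fibrations in $(\infty,2)$-topoi in \cite{AM}.

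\section{Preliminaries}\label{sec:prelim}
Until \S\ref{sec:groth}, $\CC$ denotes a 2-category with finite bilimits, and the words ``limit'', ``pullback'', ``representable'' and ``factors through'' have their bicategorical meanings.
Replacing $\CC$ by a biequivalent 2-category, we assume that its finite products are strict.
Unlike \cite{Hel}, we write composites in the usual order.
Whiskering is denoted by juxtaposition.

A morphism is \defword{faithful}, \defword{fully faithful} or \defword{pseudo-monic} (faithful and full on isomorphisms) if its image under each $\CC(W,-)$ is.
We write $B^\to$ for the arrow object of $B$, and $X^{\cong}$ for the maximal subgroupoid of a category $X$.

\subsection{Modules}
It is convenient to describe a two-sided discrete fibration by its generalized elements.

\begin{defn}\label{defn:module}
  A \defword{premodule} $P$ from $A$ to $C$ consists of a functor
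  \[
    P\colon\CC(W,A)^\op\times\CC(W,C)\to\Set
  \]
  for each $W\in\CC$, with action written $p\mapsto\gamma\cdot p\cdot\alpha$, together with restriction maps $P(a,c)\to P(ak,ck)$, $p\mapsto pk$, for $k\colon V\to W$.
  These are to be natural in $a$ and $c$ and functorial in $k$, and to satisfy
  \begin{equation}\label{eq:cell}
    c\kappa\cdot pk=pk'\cdot a\kappa\qquad\text{for each 2-cell }\kappa\colon k\to k'.
  \end{equation}
  A \defword{map} of premodules is a family of natural transformations commuting with restriction.

  Let $\el P(W)$ be the category of triples $(a,c,p)$ with $p\in P(a,c)$, in which a morphism to $(a',c',p')$ is a pair $\alpha\colon a\to a'$, $\gamma\colon c\to c'$ with $\gamma\cdot p=p'\cdot\alpha$.
  By \eqref{eq:cell}, $\el P$ is a 2-functor $\CC^\op\to\Cat$.
  We call $P$ a \defword{module} if $\el P$ is representable.
  The representing object $|P|$ is the \defword{total object} of $P$, and it carries a \defword{universal element}.
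\end{defn}

The spans $A\leftarrow|P|\to C$ are precisely the two-sided discrete fibrations in the bicategorical sense; in particular, a module from $1$ to $C$ is a DOF over $C$.
The category $\Mod(A,C)$ of modules has finite products, computed pointwise.
For $f\colon A'\to A$ and $g\colon C'\to C$, we write $P(f,g)$ also for the module $(a,c)\mapsto P(fa,gc)$, whose total object is a pullback of $|P|$.
This makes $\Mod$ 2-functorial in both arguments.
When $A$ or $C$ is a product, we use a semicolon to separate the contravariant variables from the covariant ones.

The basic example is $\hom_B\in\Mod(B,B)$, where $\hom_B(b,b')$ is the set of 2-cells $b\to b'$; its total object is $B^\to$.
A \defword{sieve} on $V$ is a submodule of the terminal object of $\Mod(V,1)$, and a \defword{cosieve} is a submodule of the terminal object of $\Mod(1,V)$.
We regard either as a class of morphisms into $V$.

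\begin{lem}[Yoneda]\label{lem:yoneda}
  Let $Q\in\Mod(A,C)$.
  \begin{enumerate}[(i)]
  \item If $(a,c,p)$ is the universal element of $P\in\Mod(A,C)$, then evaluation at $p$ is a bijection from $\Hom(P,Q)$ to the set $Q(a,c)$.
  \item For $f\colon C\to A$ and $g\colon A\to C$, evaluation at the identity gives bijections of sets
    \[
      \Hom(\hom_A(1,f),Q)\cong Q(f,1_C),\qquad\Hom(\hom_C(g,1),Q)\cong Q(1_A,g).
    \]
  \end{enumerate}
\end{lem}
\begin{proof}
  For (i), every object of $\el P(W)$ is isomorphic to a restriction $pk$, and every morphism $pk\to pk'$ comes from a unique 2-cell $k\to k'$.
  Hence by \eqref{eq:cell}, for each $q\in Q(a,c)$ the rule $pk\mapsto qk$ extends uniquely to a map.
  For (ii), the inverse of the first bijection takes $q$ to the map $(\alpha\colon a\to fc)\mapsto qc\cdot\alpha$, which is natural in $c$ by \eqref{eq:cell}.
  The second is dual.
\end{proof}

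\subsection{Covers and congruences}\label{subsec:covers}
A morphism is a \defword{cover} if every fully faithful morphism into its codomain through which it factors is an equivalence.
Covers are closed under composition, and if $gf$ is a cover, so is $g$.
Let $k\colon V\to W$ be a cover.
Since equifiers and inverters are fully faithful, whiskering with $k$ reflects equality and invertibility of 2-cells.
Similarly, $y\colon W\to Y$ factors through a fully faithful $M\to Y$ as soon as $yk$ does.

We say that $\CC$ has \defword{stable images} if each morphism factors as a cover followed by a fully faithful morphism, and covers are stable under pullback.

\begin{defn}
  A \defword{congruence} on $U$ is a module $R\in\Mod(U,U)$ together with, for each $W$, a category $R_W$ with the same objects as $\CC(W,U)$ and with hom-sets $R(a,a')$, and an identity-on-objects functor $\CC(W,U)\to R_W$ inducing the actions on $R$.
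  These data are to be preserved by restriction.

  The \defword{kernel} of $q\colon U\to X$ is the congruence $\ker q=\hom_X(q,q)$.
  A \defword{cocone} under $R$ with vertex $Y$ is a morphism $g\colon U\to Y$ together with a map $R\to\ker g$ preserving identities and composition.
  A morphism of cocones is a 2-cell which is natural with respect to the arrows of each $R_W$.
  We call $q$ \defword{effective} if, for each $Y$, the evident functor from $\CC(X,Y)$ to the category of cocones under $\ker q$ with vertex $Y$ is an equivalence.

  The 2-category $\CC$ is \defword{regular} if it has stable images and every cover is effective.
  It is \defword{exact} if, in addition, every congruence is isomorphic to the kernel of a cover.
\end{defn}

\subsection{The groupoid axioms}
An object $G$ is a \defword{groupoid} if each $\CC(W,G)$ is one.
Following \cite{Hel}, we call $f\colon X\to B$ an \defword{arrow-wise iso} if $f\omega$ is invertible for every 2-cell $\omega$ between morphisms into $X$.
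A \defword{core} of $B$ is a pseudo-monic morphism $i\colon B^\iso\to B$ from a groupoid, through which every arrow-wise iso into $B$ factors.
A congruence $R$ on $U$ is \defword{complete} if $U$ is a groupoid and each $\CC(W,U)\to R_W$ is bijective on isomorphisms.

The weak forms of the groupoid axioms of \cite[\S4]{Hel} are:
\begin{enumerate}
\item[(C)] Every object has a core.
\item[(N)] Every complete congruence is isomorphic to the kernel of a core inclusion.
\item[(Q)] Every core inclusion is effective.
\end{enumerate}
We call $\CC$ \defword{groupoidant} if it satisfies all three.

\section{Opposites}\label{sec:opposites}
\subsection{Duality involutions}
We write $\pi^*$ for the functors from $\Mod(A,C)$ to $\Mod(A\times B,C)$ and to $\Mod(A,B'\times C)$ which add a dummy variable.

\begin{defn}\label{defn:opposite}
  A \defword{duality involution} on $\CC$ (cf.\ \cite[Definition~2.14]{Web}) is a pseudofunctor $(-)^\circ\colon\CC^\co\to\CC$ whose square is equivalent to the identity, together with equivalences \eqref{eq:duality}, pseudonatural in $A$, $B$ and $C$.

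  An \defword{opposite} of a single object $B$ is an object $B'$ together with equivalences
  \[
    \Phi\colon\Mod(A\times B,C)\to\Mod(A,B'\times C),
  \]
  pseudonatural in $A$ and $C$, and an invertible modification $\Phi\pi^*\cong\pi^*$.
\end{defn}

\begin{lem}\label{lem:normalize}
  Given a duality involution, each $B^\circ$ can be made into an opposite of $B$, in such a way that $\Phi$ is pseudonatural, and $\Phi\pi^*\cong\pi^*$ is a modification, in $B$ as well.
\end{lem}
\begin{proof}
  Let $d$ denote the equivalences \eqref{eq:duality}.
  Since $1^\circ\simeq1$, the case $B=1$ gives a pseudonatural autoequivalence $\Theta$ of $\Mod(-,-)$.
  Pseudonaturality of $d$ along the morphisms $B\to1$ gives an invertible modification $d\pi^*\cong\pi^*\Theta$.
  Setting $\Phi=d\,\Theta_{A\times B,C}^{-1}$, we have $\Phi\pi^*\cong d\pi^*\Theta^{-1}\cong\pi^*$.
\end{proof}

We always use these normalized equivalences.
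For the rest of this section, we fix an object $B$ with an opposite $B'$, and we set
\[
  \eta=\Phi(\hom_B)\in\Mod(1,B'\times B),\qquad
  \varepsilon=\Phi^{-1}(\hom_{B'})\in\Mod(B'\times B,1).
\]
In $\Cat$, with $B'=B^\op$, these are $\eta(x,b)=B(x,b)$ and $\varepsilon(x,b)=B(b,x)$.

\subsection{Families}\label{subsec:families}
A morphism $b\colon W\to B$ determines a family of presheaves on $B$ which is covariant in $W$, and a morphism $x\colon W\to B'$ determines one which is contravariant in $W$.
To compare them, we need a notion of morphism between families of different variance.

\begin{defn}
  Let $W\in\CC$, and write $H=\pi^*\hom_W$.
  The category $\Fam_W(B)$ has the same objects as $\Mod(W\times B,W)$.
  A morphism $P\to P'$ is a map of modules $\theta\colon H\times P\to P'$, and composition is given by $(\theta'\theta)(\omega,p)=\theta'(\omega,\theta(\omega,p))$.
  That is, $\Fam_W(B)$ is the Kleisli category of the comonad $H\times-$.
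  The category $\Fam'_W(B')$ is obtained from $\Mod(W,B'\times W)$ in the same way.
\end{defn}

Since $\Phi$ preserves products and $\Phi H\cong H$, it induces an equivalence
\[
  \Phi\colon\Fam_W(B)\to\Fam'_W(B').
\]
For $k\colon V\to W$, restricting modules along $k$ and precomposing with the map $\hom_V\to\hom_W(k,k)$ defines functors $k^*\colon\Fam_W(B)\to\Fam_V(B)$ and $k^*\colon\Fam'_W(B')\to\Fam'_V(B')$.
These commute with $\Phi$ up to its pseudonaturality isomorphisms, because $\Phi\pi^*\cong\pi^*$ is a modification.

For $b\colon W\to B$ and $x\colon W\to B'$, define $y_b,e_x\in\Fam_W(B)$ and $y'_x\in\Fam'_W(B')$ by
\begin{gather*}
  y_b(w,c;w')=\hom_B(c,bw'),\qquad e_x(w,c;w')=\varepsilon(xw,c),\\
  y'_x(w;z,w')=\hom_{B'}(xw,z).
\end{gather*}
These are restrictions of $\hom_B$, $\varepsilon$ and $\hom_{B'}$.
Hence pseudonaturality identifies $\Phi e_x$ with $y'_x$, and $\Phi y_b$ with the module $(w;z,w')\mapsto\eta(z,bw')$.

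\begin{lem}\label{lem:fam-yoneda}
  There are bijections
  \[
    \Fam_W(B)(y_b,P)\cong P(1_W,b;1_W),\qquad
    \Fam_W(B)(e_x,P)\cong(\Phi P)(1_W;x,1_W).
  \]
  They are natural in $b$, in $x$ and in $P\in\Fam_W(B)$, and commute with restriction in $W$.
  Here, a morphism $\theta$ acts on the right-hand sides by $\theta(\id,-)$ and $(\Phi\theta)(\id,-)$.
\end{lem}
\begin{proof}
  We have $H\times y_b=\hom_{W\times B}(1,\langle1_W,b\rangle)$, so the first bijection is an instance of Lemma~\ref{lem:yoneda}(ii).
  Likewise $H\times y'_x=\hom_{B'\times W}(\langle x,1_W\rangle,1)$, so $\Fam'_W(B')(y'_x,Q)\cong Q(1_W;x,1_W)$.
  Both bijections are given by evaluation at an identity, so they are natural and commute with restriction.
  The second bijection of the statement results from applying $\Phi$ and using $\Phi e_x\cong y'_x$, which is natural in $x$ and compatible with restriction by pseudonaturality.
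\end{proof}

\subsection{The mixed category}
\begin{defn}
  The \defword{mixed category} $\bB_W$ has as its set of objects the disjoint union of those of $\CC(W,B)$ and $\CC(W,B')$.
  Its arrows are the morphisms in $\Fam_W(B)$ between the corresponding objects $y_b$ and $e_x$.
\end{defn}

\begin{propn}\label{propn:mixed}
  The categories $\bB_W$ have the following properties.
  \begin{enumerate}[(i)]
  \item The evident functors $\CC(W,B)\to\bB_W\leftarrow\CC(W,B')^\op$ are fully faithful.
  \item There are bijections $\bB_W(x,b)\cong\eta(x,b)$ and $\bB_W(b,x)\cong\varepsilon(x,b)$, natural in $x\colon W\to B'$ and $b\colon W\to B$.
  \item For each $k\colon V\to W$, restriction of 2-cells and of elements of $\eta$ and $\varepsilon$ defines a functor $\bB_W\to\bB_V$.
  \item If $\CC$ has a duality involution, then each $f\colon X\to B$ induces a functor $f_!\colon\bX_W\to\bB_W$ between mixed categories, which is given on $\CC(W,X)$ by composition with $f$, and on $\CC(W,X^\circ)^\op$ by composition with $f^\circ$.
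  \end{enumerate}
\end{propn}
\begin{proof}
  For (i) and (ii), take $P$ in Lemma~\ref{lem:fam-yoneda} to be of the form $y_b$ or $e_x$.
  The functor in (iii) is $k^*$.

  For (iv), restriction along $f$ and $f^\circ$ gives functors $f^*\colon\Fam_W(B)\to\Fam_W(X)$ and $f^{\circ*}\colon\Fam'_W(B^\circ)\to\Fam'_W(X^\circ)$, and $\Phi f^*\cong f^{\circ*}\Phi$ by Lemma~\ref{lem:normalize}.
  Hence for $w\colon W\to X$ and $z\colon W\to X^\circ$, Lemma~\ref{lem:fam-yoneda} gives
  \begin{align*}
    \Fam_W(X)(y_w,f^*P)&\cong P(1_W,fw;1_W)\cong\Fam_W(B)(y_{fw},P),\\
    \Fam_W(X)(e_z,f^*P)&\cong(\Phi P)(1_W;f^\circ z,1_W)\cong\Fam_W(B)(e_{f^\circ z},P),
  \end{align*}
  naturally in $P$, $w$ and $z$.
  Thus $f^*$ has a partial left adjoint defined on the objects $y_w$ and $e_z$, and this is the required functor.
\end{proof}

From now on, we treat (i) and (ii) as identifications.
In particular, a 2-cell $\xi\colon x\to x'$ between morphisms into $B'$ is also an arrow $\xi\colon x'\to x$ of $\bB_W$.

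The next lemma allows us, when proving membership in a sieve or cosieve, to assume that an object of $\bB_V$ receives an arrow from an object of the other kind.

\begin{lem}\label{lem:induction}
  Let $V\in\CC$.
  \begin{enumerate}[(i)]
  \item Let $U$ be a cosieve on $V$, and let $b\colon V\to B$.
    Suppose $U$ contains each $k\colon W\to V$ for which $\bB_W$ has an arrow $x\to bk$ with $x\colon W\to B'$.
    Then $1_V\in U$.
  \item Let $U$ be a sieve on $V$, and let $x\colon V\to B'$.
    Suppose $U$ contains each $k\colon W\to V$ for which $\bB_W$ has an arrow $b\to xk$ with $b\colon W\to B$.
    Then $1_V\in U$.
  \end{enumerate}
\end{lem}
\begin{proof}
  The hypothesis of (i) says that there is a map $\eta(1,b)\to\pi^*U$ in $\Mod(1,B'\times V)$.
  Applying $\Phi^{-1}$ gives a map $\hom_B(1,b)\to\pi^*U$ in $\Mod(B,V)$, which we evaluate at $\id_b$.
  The hypothesis of (ii) says that there is a map $\varepsilon(x,1)\to\pi^*U$ in $\Mod(V\times B,1)$.
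  Applying $\Phi$ gives a map $\hom_{B'}(x,1)\to\pi^*U$, which we evaluate at $\id_x$.
\end{proof}

\section{Every object has a core}
Throughout this section, $\CC$ has a duality involution.

\subsection{The construction}
The pullback of $|\eta|$ and $|\varepsilon|$ over $B^\circ\times B$ represents quadruples $(x,b,u,v)$ with $u\colon x\to b$ and $v\colon b\to x$ in $\bB_W$.
For the universal quadruple, the composites $uv$ and $vu$ are 2-cells of $\CC$, by Proposition~\ref{propn:mixed}(i).
Let $I_B$ be the object obtained by equifying each of them with the identity.

By Proposition~\ref{propn:mixed}(ii) and (iii), $\CC(W,I_B)$ is equivalent to the following category.
Its objects are the quadruples $(x,b,u,v)$ with $v=u^{-1}$ in $\bB_W$.
A morphism to $(x',b',u',v')$ is a pair of arrows $\xi\colon x'\to x$ and $\beta\colon b\to b'$ in $\bB_W$ with
\begin{equation}\label{eq:core-mor}
  u'=\beta u\xi,\qquad v=\xi v'\beta.
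\end{equation}

\begin{lem}\label{lem:I-groupoid}
  $I_B$ is a groupoid, and the projections $I_B\to B$ and $I_B\to B^\circ$ are pseudo-monic.
\end{lem}
\begin{proof}
  As $u'$ and $v$ are invertible, \eqref{eq:core-mor} shows that each of $\beta$ and $\xi$ is both a split monomorphism and a split epimorphism.
  For invertible $\beta$ and $\xi$, the two equations are equivalent, and given either arrow, they have a unique solution for the other.
\end{proof}

\subsection{The universal property}
\begin{lem}\label{lem:factor}
  If $f\colon X\to B$ is an arrow-wise iso, then $f$ factors through $I_B\to B$, and $f^\circ$ factors through $I_B\to B^\circ$.
\end{lem}
\begin{proof}
  Note that $f^\circ$ is also an arrow-wise iso, since $(-)^\circ$ is a biequivalence.

  Let $U$ be the class of those $w\colon W\to X$ for which $fw$ factors through $I_B$, that is, for which $fw$ is isomorphic in $\bB_W$ to some $x\colon W\to B^\circ$.
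  If there is a 2-cell $w\to w'$, then $fw\cong fw'$, so $w\in U$ if and only if $w'\in U$.
  Since $f$ inverts all 2-cells and $I_B\to B$ is pseudo-monic, the projection $X\times_BI_B\to X$ is fully faithful, and it represents $U$.
  Thus $U$ is both a sieve and a cosieve on $X$.

  Consider a chain
  \[
    z_2\xrightarrow{\ r\ }w_1\xrightarrow{\ s\ }z_1\xrightarrow{\ t\ }w_0
  \]
  in $\bX_W$, with $w_j\colon W\to X$ and $z_j\colon W\to X^\circ$.
  The composite $ts$ is a 2-cell between morphisms into $X$, so $f_!(ts)$ is invertible.
  The composite $sr$ is a 2-cell between morphisms into $X^\circ$, so $f_!(sr)$ is invertible.
  It follows that $f_!s$ is invertible, and hence so is $f_!t\colon f^\circ z_1\to fw_0$.
  Therefore $w_0\in U$.

  We now shorten the chain one step at a time.
  Given only $w_1\to z_1\to w_0$ in $\bX_V$, apply Lemma~\ref{lem:induction}(i) to $w_1$ and the cosieve $\{k\mid w_0k\in U\}$ on $V$.
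  Its hypothesis is what we just proved, so $w_0\in U$.
  Given only $z_1\to w_0$, Lemma~\ref{lem:induction}(ii), applied to $z_1$, then gives $w_0\in U$.
  Finally, Lemma~\ref{lem:induction}(i), applied to $1_X$, gives $1_X\in U$.
  This is the first claim.

  The second is proven in the same way, using the class of those $z\colon W\to X^\circ$ for which $f^\circ z$ factors through $I_B$, and chains $w_2\to z_1\to w_1\to z_0$.
\end{proof}

Combining the two lemmas, we conclude:

\begin{thm}\label{thm:cores}
  A 2-category with finite bilimits and a duality involution satisfies {\upshape(C)}.
  Explicitly, $I_B\to B$ is a core of $B$.\qed
\end{thm}

\begin{cor}\label{cor:fixes}
  There are equivalences $G\simeq G^\circ$, pseudonatural in the groupoid $G$, where we make $(-)^\circ$ covariant on 2-cells between groupoids by taking inverses.
\end{cor}
\begin{proof}
  By Lemma~\ref{lem:factor} for $f=1_G$, both projections of $I_G$ are equivalences, and each mixed category $\mathbf{G}_W$ is equivalent to the groupoid $\CC(W,G)$.
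  Thus every element of $\eta_G$ is invertible, and $I_G\simeq|\eta_G|$.
  It remains to make the span $G^\circ\leftarrow|\eta_G|\to G$ pseudonatural.

  For $f\colon G\to K$, applying $\Phi$ to $\hom_G\to\hom_K(f,f)$ gives a map $f_*\colon\eta_G\to\eta_K(f^\circ,f)$.
  These maps are compatible with composition, by pseudonaturality of $\Phi$.
  For a 2-cell $\varphi\colon f\to g$, the two resulting maps $\hom_G\to\hom_K(f,g)$ agree, whence $(\id,\varphi)\cdot f_*u=(\varphi^\circ,\id)\cdot g_*u$.
  So $((\varphi^\circ)^{-1},\varphi)$ is a morphism $f_*u\to g_*u$ of $\el\eta_K$.
  This makes $G\mapsto\el\eta_G$ a pseudofunctor on groupoids for which both projections are pseudonatural.
\end{proof}

\begin{rmk}
  Weber's definition only concerns \emph{strict} two-sided discrete fibrations.
  These contain the modules $\hom_B$ and are closed under products and restriction, and the only other modules that we used are the two classes in the proof of Lemma~\ref{lem:factor}.
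  Those are strict provided every setoidal opfibration has a DOF collapse, which is part of Axiom~(UA) of \cite[\S4]{Hel}.
  Under this proviso, the proof therefore produces cores (in our weak sense) from a strict duality involution as well.
\end{rmk}

\section{There are enough groupoids}\label{sec:enough}
\subsection{The covering theorem}
We return to the situation of a single object with an opposite.

\begin{lem}\label{lem:retract}
  Let $B'$ be an opposite of $B$.
  If $b\colon V\to B$ is a retract in $\bB_V$ of some $x\colon V\to B'$, then $b$ is an arrow-wise iso.
\end{lem}
\begin{proof}
  Let $u\colon x\to b$ and $v\colon b\to x$ satisfy $u\circ v=\id$, and let $\kappa\colon l\to l'$ be a 2-cell between morphisms $W\to V$.
  Equation \eqref{eq:cell} for $\eta$ and for $\varepsilon$ says that
  \[
    ul'=b\kappa\circ ul\circ x\kappa,\qquad vl=x\kappa\circ vl'\circ b\kappa
  \]
  in $\bB_W$.
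  Hence $\gamma=ul\circ x\kappa\circ vl'$ satisfies $b\kappa\circ\gamma=ul'\circ vl'=\id$ and $\gamma\circ b\kappa=ul\circ vl=\id$.
\end{proof}

\begin{thm}\label{thm:cover}
  If $\CC$ has stable images and $B\in\CC$ has an opposite, then there is a cover $V\to B$ which is an arrow-wise iso.
\end{thm}
\begin{proof}
  The pullback $Z=|\varepsilon|\times_{B'}|\eta|$ represents composable pairs $b\to x\to b'$, and the composite of the universal pair is classified by a morphism $Z\to B^\to$.
  Factor this as a cover $Z\to Z'$ followed by a fully faithful $Z'\to B^\to$.
  For $b,b'\colon W\to B$, let $M(b,b')\subset\hom_B(b,b')$ consist of those $\beta$ whose classifying morphism factors through $Z'$.
  These sets are closed under restriction.
  By the stability of covers and \S\ref{subsec:covers}, we have $\beta\in M(b,b')$ if and only if there is a cover $k\colon V\to W$ such that $\beta k$ factors in $\bB_V$ through some $x\colon V\to B'$.
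  This condition is preserved by composing $\beta$ with 2-cells on either side.
  Hence $M$ is a submodule of $\hom_B$, with total object $Z'$.

  We claim that $M=\hom_B$.
  Let $u\in\eta(x,b)$ be the universal element of $\eta$, defined over $T=|\eta|$.
  As an arrow of $\bB_T$, it is a map of modules $\theta\colon H\times e_x\to y_b$.
  Let $\omega\colon t\to t'$ be a 2-cell between morphisms $W\to T$, and let $v\in\varepsilon(xt,c)$.
  Then
  \[
    \theta(\omega,v)=b\omega\circ\theta(\id_t,v)=b\omega\circ ut\circ v,
  \]
  by naturality of $\theta$ in its covariant variable and by Lemma~\ref{lem:fam-yoneda}.
  This 2-cell factors through $xt$, so it lies in $M$.
  Thus $\theta$ factors through the submodule $(t,c;t')\mapsto M(c,bt')$ of $y_b$.
  By the naturality in $P$ of the second bijection of Lemma~\ref{lem:fam-yoneda}, $u$ lies in the image of $(\Phi M)(x,b)\to\eta(x,b)$.
  By Lemma~\ref{lem:yoneda}(i), the monomorphism $\Phi M\to\eta$ has a section, and so is invertible.
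  As $\Phi$ is an equivalence, the claim follows.

  In particular, the identity of $1_B$ lies in $M$.
  So there is a cover $k\colon V\to B$ such that $\id_k$ factors through some $x\colon V\to B'$, and $k$ is an arrow-wise iso by Lemma~\ref{lem:retract}.
\end{proof}

\subsection{From groupoids to opposites}\label{subsec:dense}
Let $\CG\subset\CC$ be the full sub-2-category of groupoids, which is closed under finite limits.
Let $\widehat\CG$ be the 2-category of 2-functors $\CG^\op\to\Cat$, pseudonatural transformations and modifications, and let $N\colon\CC\to\widehat\CG$ be the restricted Yoneda 2-functor.
Since the 2-cells of $\CG$ are invertible, we can form $X^{\cong}$ and $X^\op$ pointwise for $X\in\widehat\CG$; a 2-cell acts on $X^\op$ by way of its inverse.

\begin{lem}\label{lem:dense}
  If $\CC$ satisfies {\upshape(C)} and {\upshape(Q)}, then $N$ is locally an equivalence.
  If $\CC$ is groupoidant, the essential image of $N$ consists of those $X$ for which $X^{\cong}$ and $(X^\to)^{\cong}$ are representable.
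\end{lem}
\begin{proof}
  We begin with an observation.
  A module between groupoids $A$ and $C$ amounts to a faithful morphism from a groupoid to $A\times C$.
  Hence if $R$ is a congruence on a groupoid, then its arrows, composable tuples, isomorphisms, and so on all form modules whose total objects are groupoids.
  By Lemma~\ref{lem:yoneda}(i), the structure of such a congruence, or of a cocone under it, can be specified over groupoids $W$ alone, and it suffices to check the axioms and completeness there.

  Let $R$ be the kernel of a core $i\colon U\to B$.
  Then $W\mapsto R_W$ is an object of $\widehat\CG$, and $i$ induces an equivalence $R\to NB$.
  Each pseudonatural $F\colon R\to NY$ is isomorphic to a strictly natural one, obtained by transporting $F$ along its constraints $F(a)\cong F(1_U)a$.
  By the observation, the strictly natural transformations $R\to NY$ and their modifications form the category of cocones under $R$ with vertex $Y$.
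  So (Q) gives $\CC(B,Y)\simeq\widehat\CG(NB,NY)$.

  For the second claim, $(NB)^{\cong}$ and $((NB)^\to)^{\cong}$ are represented by $B^\iso$ and $(B^\to)^\iso$.
  Conversely, let $X$ be as in the statement, and let $s\in X(U)$ represent $X^{\cong}$.
  For a groupoid $W$, set $R(a,a')=X(W)(sa,sa')$.
  The elements of $R$ are represented by the groupoid representing $(X^\to)^{\cong}$, so by the observation, $R$ extends to a complete congruence on $U$.
  By (N), it is the kernel of a core $U\to B$, and $X\simeq R\simeq NB$.
\end{proof}

\begin{propn}\label{propn:converse}
  A groupoidant 2-category admits a duality involution.
\end{propn}
\begin{proof}
  Identify $\CC$ with its essential image in $\widehat\CG$.
  The involution $X\mapsto X^\op$ leaves $X^{\cong}$ and $(X^\to)^{\cong}$ unchanged up to isomorphism, so it restricts to $\CC$.

  Each $\CC(W,-)$ is a weighted limit of evaluations at groupoids, and two-sided discrete fibrations of categories are closed under limits.
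  Hence a span in $\CC$ is a two-sided discrete fibration if and only if it is one pointwise.
  Thus a module from $A$ to $C$ amounts to a family of functors $P\colon A(W)^\op\times C(W)\to\Set$, for $W\in\CG$, with restriction maps as in Definition~\ref{defn:module}, such that $\el P\in\widehat\CG$ lies in $\CC$.

  This last condition holds as soon as $E=(\el P)^{\cong}$ is representable.
  Indeed, $((\el P)^\to)^{\cong}$ is the pullback of the two action maps
  \[
    E\times_{C^{\cong}}(C^\to)^{\cong}\longrightarrow E\longleftarrow(A^\to)^{\cong}\times_{A^{\cong}}E,
  \]
  and representables are closed under finite limits.

  Now a family of functors on $(A\times B)(W)^\op\times C(W)$ is the same thing as one on $A(W)^\op\times(B^\op\times C)(W)$.
  Condition \eqref{eq:cell} has the same meaning for both, since $\kappa$ is invertible, and the two versions of $E$ are isomorphic.
  This identification commutes with restriction in all three variables, and so provides the equivalences \eqref{eq:duality}.
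\end{proof}

\subsection{Equivalence of the axioms}
\begin{thm}\label{thm:regular}
  Let $\CC$ have a duality involution.
  \begin{enumerate}[(i)]
  \item If $\CC$ has stable images, then every core inclusion is a cover.
    Hence if $\CC$ is regular, it satisfies {\upshape(C)} and {\upshape(Q)}.
  \item If $\CC$ satisfies {\upshape(Q)}, then the pseudofunctors underlying any two duality involutions on $\CC$ are pseudonaturally equivalent.
  \end{enumerate}
\end{thm}
\begin{proof}
  Cores exist by Theorem~\ref{thm:cores}, and the cover of Theorem~\ref{thm:cover} factors through $B^\iso\to B$.
  This gives (i).

  For (ii), Corollary~\ref{cor:fixes} gives equivalences
  \[
    \CC(W,B^\circ)\simeq\CC(W^\circ,B^\circ)\simeq\CC(W,B)^\op,
  \]
  pseudonatural in $W\in\CG$ and in $B$.
  That is, $N(B^\circ)\simeq(NB)^\op$, pseudonaturally in $B$.
  The right-hand side does not depend on the involution, and $N$ is locally an equivalence.
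\end{proof}

\begin{lem}\label{lem:core-criterion}
  Let $\CC$ be exact.
  \begin{enumerate}[(i)]
  \item A pseudo-monic cover $i\colon G\to B$ from a groupoid is a core.
  \item If there is a cover $k\colon V\to B$ which is an arrow-wise iso, then $B$ has a core, and its inclusion is a cover.
  \end{enumerate}
\end{lem}
\begin{proof}
  For (i), let $f\colon X\to B$ be an arrow-wise iso.
  The projection $X\times_BG\to X$ is fully faithful, as in Lemma~\ref{lem:factor}, and is a cover.
  So it is an equivalence, and $f$ factors through $i$.

  For (ii), let $R(a,a')$ be the set of \emph{invertible} 2-cells $ka\to ka'$.
  Since $k$ is an arrow-wise iso, this is a congruence on $V$, with total object $V\times_BV$.
  It is therefore the kernel of a cover $q\colon V\to G$.
  The inclusion $R\to\ker k$ is a cocone, so $k\cong iq$ for a cover $i\colon G\to B$ which maps the 2-cells $qa\to qa'$ bijectively onto the invertible 2-cells $iqa\to iqa'$.

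  Given $g,g'\colon W\to G$, choose a cover $h\colon W'\to W$ such that $gh$ and $g'h$ factor through $q$.
  Restricting along $h$, we see that every 2-cell $g\to g'$ is invertible, and is determined by its image under $i$.
  So $G$ is a groupoid and $i$ is faithful.
  Given an invertible $\theta\colon ig\to ig'$, there is $\alpha'\colon gh\to g'h$ with $i\alpha'=\theta h$.
  This is a morphism of cocones under $\ker h$, as can be checked after applying the faithful morphism $i$.
  Hence $\alpha'=\alpha h$ for some $\alpha\colon g\to g'$, and then $i\alpha=\theta$.
  Thus $i$ is pseudo-monic, and (i) applies.
\end{proof}

\begin{thm}\label{thm:main}
  For an exact 2-category $\CC$, the following are equivalent:
  \begin{enumerate}[(i)]
  \item $\CC$ admits a duality involution.
  \item Every object of $\CC$ has an opposite.
  \item Every object of $\CC$ admits a cover from a groupoid.
  \item $\CC$ is groupoidant.
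  \end{enumerate}
\end{thm}
\begin{proof}
  The implication (i)~$\Rightarrow$~(ii) is Lemma~\ref{lem:normalize}, and (ii)~$\Rightarrow$~(iii) follows from Theorem~\ref{thm:cover} and Lemma~\ref{lem:core-criterion}(ii).

  Assume (iii).
  Any morphism from a groupoid is an arrow-wise iso, so by Lemma~\ref{lem:core-criterion}(ii), cores exist and their inclusions are covers.
  This gives (C) and (Q).
  A complete congruence on $U$ is the kernel of a cover $U\to B$.
  Completeness says that this cover is pseudo-monic, so it is a core by Lemma~\ref{lem:core-criterion}(i).
  This gives (N), and hence (iv).

  Finally, (iv)~$\Rightarrow$~(i) is Proposition~\ref{propn:converse}.
\end{proof}

\section{Grothendieck 2-topoi}\label{sec:groth}
Let $\CP$ be the 2-category of presheaves of categories on a small 2-category $\CD$.
By a \defword{Grothendieck 2-topos presented over $\CD$}, we mean a replete reflective full sub-2-category $\CC\subset\CP$ whose reflector $L$ is left exact, that is, preserves the terminal object, pullbacks and arrow objects.
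We treat three versions of this notion together.
\begin{enumerate}[(a)]
\item In the \defword{weak} version, $\CP$ consists of pseudofunctors and pseudonatural transformations, and all notions are as above.
  Up to biequivalence, these 2-topoi are the 2-categories of stacks on 2-sites \cite{StrSt}.
\item In the \defword{strict} version, the presheaves, transformations, limits and adjunction are all strict, as in \cite{StrSh} and \cite[\S8.1]{BG}.
  Here, modules are strict two-sided discrete fibrations, duality involutions are as in \cite{Web}, and (C), (N), (Q) are as in \cite[\S4]{Hel}.
\item In the \defword{higher} version, $\CD$ is an $(\infty,2)$-category, $\CP$ consists of presheaves of $(\infty,1)$-categories, and the localization is accessible.
  These are $(\infty,2)$-topoi in the sense of \cite{AM}.
  Here, modules are the spans which are pointwise bifibrations in the sense of \cite[\S2.4.7]{Lur}.
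  Opposites are as in Definition~\ref{defn:opposite}, where we need only ask for naturality on the underlying $(\infty,1)$-category of $\CC$.
\end{enumerate}

A morphism is \emph{invertible} if it is an isomorphism in case (b), and an equivalence otherwise.
A \emph{full inclusion} is a morphism which is pointwise fully faithful, and in case (b) also injective on objects.
The reflector preserves groupoids and full inclusions, since both are characterized by finite limits.
As in the proof of Proposition~\ref{propn:converse}, modules can be recognized pointwise.
Lemma~\ref{lem:yoneda} holds in each case, with spaces in place of sets in case (c); see \cite{StrY} and \cite[\S7.4]{RV}.

\subsection{Cores}
For $B\in\CP$ and $d\in\CD$, let $JB(d)\subset B(d)$ be the full subcategory of those $b$ such that $b\alpha$ is invertible for every 2-cell $\alpha$ between morphisms into $d$.
This defines a full inclusion $JB\to B$, and $J(B^\to)=(JB)^\to$.

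Let $\CP_0\subset\CP$ consist of those $X$ with $JX=X$.
These are the presheaves on the $(2,1)$-category, or in case (c) the $(\infty,1)$-category, obtained from $\CD$ by inverting all 2-cells.
Note that $\CP_0$ contains the groupoids of $\CP$ and is closed under limits, and that $X^{\cong}$ is defined pointwise for $X\in\CP_0$.
Every morphism to $B$ from an object of $\CP_0$ lands in $JB$, so we have an adjunction
\begin{equation}\label{eq:adjunction}
  L\colon\CP_0\rightleftarrows\CC\colon J
\end{equation}
with left exact left adjoint.

\begin{lem}\label{lem:groth-cores}
  Let $\CC$ be a Grothendieck 2-topos of any of the three kinds.
  \begin{enumerate}[(i)]
  \item If $B\in\CC$, then $(JB)^{\cong}\in\CC$.
  \item For $X\in\CP_0$, the unit $X\to JLX$ is invertible if and only if $X^{\cong}$ and $(X^\to)^{\cong}$ lie in $\CC$.
  \end{enumerate}
\end{lem}
\begin{proof}
  For (i), put $G=(JB)^{\cong}$.
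  As $LG$ is a groupoid, the induced morphism $LG\to B$ factors through the subobject $G$ of $B$.
  This provides a retraction of the unit $G\to LG$, so $G\in\CC$.

  In (ii), necessity follows from (i), applied to $LX$ and $(LX)^\to$.
  For sufficiency, note that $(X^\to)^{\cong}$ is the comma object of $X^{\cong}\to X$ with itself.
  Applying $L$, we find that it is also the comma object of $X^{\cong}\to LX$ with itself.
  This says that $X\to LX$ is pointwise fully faithful.
  In the strict case it is also injective on objects, since $L$ preserves the monomorphism $X^{\cong}\to X$.
  Thus $X\to JLX$ is a full inclusion.

  Now put $G=(JLX)^{\cong}$, which lies in $\CC$ by (i).
  Then $X^{\cong}$ is the pullback $G\times_{LX}X$.
  Applying $L$ to this pullback shows that $X^{\cong}\to G$ is invertible, and hence so is $X\to JLX$.
\end{proof}

\begin{cor}\label{cor:groth-axioms}
  A weak or strict Grothendieck 2-topos satisfies {\upshape(C)} and {\upshape(N)}.
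  It satisfies {\upshape(Q)} if and only if the counit $LJB\to B$ is invertible for all $B\in\CC$.
\end{cor}
\begin{proof}
  A morphism $X\to B$ is an arrow-wise iso if and only if each $X(d)\to B(d)$ inverts all arrows, that is, if and only if it factors through $(JB)^{\cong}$.
  So the latter is a core of $B$.

  Recall that $\Cat$ is groupoidant, and that kernels and quotients of congruences in $\CP$ are computed pointwise.
  Hence a complete congruence in $\CC$ is the kernel of $X^{\cong}\to X$, where $X\in\CP_0$ is its quotient in $\CP$.
  By Lemma~\ref{lem:groth-cores}(ii), it is then the kernel of the core inclusion of $LX$.
  Likewise, the kernel of $(JB)^{\cong}\to B$ has quotient $JB$ in $\CP$, and therefore $LJB$ in $\CC$.
\end{proof}

\subsection{The classification}
We now adapt the proof of Theorem~\ref{thm:cover}, so that all calculations take place in the homotopy categories of the values of presheaves.

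\begin{propn}\label{propn:counit}
  Let $\CC$ be a Grothendieck 2-topos of any of the three kinds.
  If $B\in\CC$ has an opposite, then $LJB\to B$ is invertible.
\end{propn}
\begin{proof}
  Define $\eta$ and $\varepsilon$ as before, and let $u\in\eta(x,b)$ be the universal element, over $T=|\eta|$.
  For $K\in\Mod(B,B)$, write $K_b$ for the module $(t,c;t')\mapsto K(c,bt')$ from $T\times B$ to $T$.
  As in Lemma~\ref{lem:fam-yoneda}, the equivalence $\Phi$ and the Yoneda lemma identify maps $H\times e_x\to K_b$ with elements of $(\Phi K)(x,b)$, naturally in $K$.
  Let $\theta\colon H\times e_x\to(\hom_B)_b$ correspond to $u$.

  At each $d\in\CD$, the map $\theta$ assigns an arrow $\theta(\omega,v)\colon c\to bt'$ of $B(d)$ to each $\omega\colon t\to t'$ in $T(d)$ and $v\in\varepsilon(xt,c)$.
  This is compatible with restriction in $d$, and naturality in the three variables gives
  \begin{equation}\label{eq:theta}
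    \theta(\omega,v)=b\omega\circ\theta(\id_t,v),\qquad
    \theta(\omega,v\cdot\gamma)=\theta(\omega,v)\circ\gamma,\qquad
    \theta(\omega,v'\cdot x\omega)=\theta(\id_{t'},v')
  \end{equation}
  for $\gamma\colon c'\to c$ and $v'\in\varepsilon(xt',c)$.
  In case (c), these and the equations below hold up to homotopy.

  Let $M(d)\subset B(d)^\to$ be the full subcategory on the arrows of the form $\beta\circ\theta(\id_t,v)$.
  This defines a full inclusion $M\to B^\to$ in $\CP$.
  By \eqref{eq:theta}, the composition morphism $B^\to\times_BM\times_BB^\to\to B^\to$ factors through $M$.
  Since $L$ is left exact, $LM\to B^\to$ is a full inclusion with the same property, so it is a submodule of $\hom_B$ in $\CC$.
  Again by \eqref{eq:theta}, $\theta$ takes values in $M$, and so factors through $(LM)_b$.
  Thus $u$ lifts along the monomorphism $\Phi(LM)\to\eta$, which is therefore invertible.
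  Hence $LM\to B^\to$ is invertible.

  Let $F\to B$ be the pullback of $M\to B^\to$ along the morphism $B\to B^\to$ which picks out the identities.
  By left exactness, $LF\to B$ is invertible.
  It now suffices to show that $F\subset JB$, since the full inclusion $LJB\to B$ will then have a section.

  Let $c\in F(d)$, say $\id_c=\beta\circ\theta(\id_t,v)$, and let $\alpha\colon l\to l'$ be a 2-cell between morphisms $d'\to d$.
  Put $\omega=t\alpha\colon tl\to tl'$ and $\bar v=vl'\cdot x\omega\in\varepsilon(xtl,cl')$, and set
  \[
    \gamma=\beta l\circ\theta(\id_{tl},\bar v)\colon cl'\to cl.
  \]
  The arrow $v\alpha\colon vl\to vl'$ of $|\varepsilon|(d')$ lies over $(x\omega,c\alpha)$, so $\bar v\cdot c\alpha=vl$.
  Also $c\alpha\circ\beta l=\beta l'\circ b\omega$.
  Using \eqref{eq:theta}, we obtain
  \begin{align*}
    \gamma\circ c\alpha&=\beta l\circ\theta(\id_{tl},vl)=\id_{cl},\\
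    c\alpha\circ\gamma&=\beta l'\circ\theta(\omega,\bar v)=\beta l'\circ\theta(\id_{tl'},vl')=\id_{cl'}.
  \end{align*}
  So $c\alpha$ is invertible, and $c\in JB(d)$.
\end{proof}

\begin{thm}\label{thm:groth}
  For a weak or strict Grothendieck 2-topos $\CC$, the following are equivalent:
  \begin{enumerate}[(i)]
  \item $\CC$ admits a duality involution.
  \item Every object of $\CC$ has an opposite.
  \item $\CC$ is equivalent to a Grothendieck 2-topos presented over a $(2,1)$-category.
  \item $\CC$ is groupoidant.
  \end{enumerate}
\end{thm}
\begin{proof}
  The implication (i)~$\Rightarrow$~(ii) is Lemma~\ref{lem:normalize}, whose proof applies in both cases.
  Given (ii), the counit of \eqref{eq:adjunction} is invertible by Proposition~\ref{propn:counit}.
  So $J$ exhibits $\CC$ as a left exact localization of $\CP_0$, which gives (iii).
  For a presentation over a $(2,1)$-category we have $JB=B$, so (iii)~$\Rightarrow$~(iv) follows from Corollary~\ref{cor:groth-axioms}.
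  Finally, a groupoidant 2-category admits a duality involution, by Proposition~\ref{propn:converse} in the weak case and by \cite[\S6.1]{Hel} in the strict case.
\end{proof}

\begin{thm}\label{thm:higher}
  Let $\CC$ be a higher Grothendieck 2-topos in which every object has an opposite.
  Then $\CC$ is $(\infty,1)$-localic: it is equivalent to the $(\infty,2)$-category of categories internal to the $(\infty,1)$-topos of groupoids in $\CC$.
\end{thm}
\begin{proof}
  By Proposition~\ref{propn:counit} and Lemma~\ref{lem:groth-cores}(ii), $J$ is an equivalence from $\CC$ to the full subcategory of those $X\in\CP_0$ with $X^{\cong}$ and $(X^\to)^{\cong}$ in $\CC$.
  The groupoids in $\CP$ form a presheaf $(\infty,1)$-topos, of which the groupoids in $\CC$ form an accessible left exact localization $\mathcal{E}$.
  The equivalence between $(\infty,1)$-categories and complete Segal spaces \cite{JT} identifies $X\in\CP_0$ with the complete Segal object $n\mapsto(X^{[n]})^{\cong}$.
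  By the Segal condition, this lies in $\mathcal{E}$ as soon as its terms of degrees $0$ and $1$ do.
  So the image of $J$ consists exactly of the complete Segal objects of $\mathcal{E}$.
\end{proof}

\begin{cor}\label{cor:presheaves}
  In each of the three settings, if $\CD$ has a non-invertible 2-cell between morphisms into $d$, then the representable presheaf $\CD(-,d)$ has no opposite in $\CP$.
  In the weak and strict cases, $\CP$ admits a duality involution if and only if $\CD$ is a $(2,1)$-category.
\end{cor}
\begin{proof}
  The element $1_d$ does not lie in $J\CD(-,d)$.
  Now apply Proposition~\ref{propn:counit} with $L$ the identity, and Theorem~\ref{thm:groth}.
\end{proof}

\begin{rmk}
  It is the equivalence \eqref{eq:duality}, and not the involution alone, which is responsible for these results.
  If $\CD$ is the free-standing 2-cell, an object of $\CP$ is a natural transformation between a parallel pair of functors.
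  Taking opposite categories and exchanging the two functors defines an involution $\CP^\co\to\CP$, although $\CP$ admits no duality involution.
\end{rmk}

\subsection{DOF classifiers}
It remains to consider the other 2-topos axioms.
A Grothendieck 2-topos is cartesian closed, because $\CP$ is and $L$ preserves finite products.

Recall that a \defword{DOF classifier} is an object $\s$ with a DOF over it, such that the resulting functors $\CC(X,\s)\to\Mod(1,X)$ are fully faithful.
The DOFs in their essential images are called \defword{small}.
The classifier is \defword{plentiful} \cite[\S4]{Hel} if cosieves are small, composites of small DOFs are small, and the codomain projection $\Mon(\s)^\iso\to\s^\iso$ is small, where $\Mon(\s)\subset\s^\to$ is the object of monomorphisms.
The classifier below is the Hofmann--Streicher universe, as in \cite{Web,Mes}, but over a 2-site.

\begin{propn}\label{propn:classifier}
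  Let $\cU\in\cU'$ be Grothendieck universes, and let $\CC$ be the 2-category of stacks of $\cU'$-small categories on a $\cU$-small 2-site $\CD$.
  Then $\CC$ has a plentiful DOF classifier.
\end{propn}
\begin{proof}
  A DOF over $X$ in $\CP$ amounts to a family of functors $E\colon X(d)\to\Set$ with restriction maps as in Definition~\ref{defn:module}.
  Call it \emph{local} if, for each $x\in X(d)$ and each covering sieve $R$ on $d$, restriction is a bijection from $E(x)$ to the set of families $(e_l\in E(xl))_{l\in R}$ compatible with restriction and with 2-cells.
  If $X$ is a stack, this says exactly that the total object of $E$ is a stack.

  Let $\s(d)$ be the category of local DOFs over $\CD(-,d)$ with values in $\cU$.
  For each $X\in\CP$, the assignment $E\mapsto(x\mapsto x^*E)$ is an equivalence from the category of local $\cU$-valued DOFs over $X$ to $\CP(X,\s)$.
  Its inverse takes $F$ to $x\mapsto F(x)(1_d)$.

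  To see that $\s$ is a stack, we must therefore show that restricting local $\cU$-valued DOFs from $\CD(-,d)$ to a covering sieve $R$ is an equivalence.
  The inverse takes $E$ to the DOF whose value at $l\colon d'\to d$ is the set of compatible families $(e_m\in E(lm))_{m\in l^*R}$.
  A 2-cell $l\to l'$ acts by restricting such a family to the covering sieve $l^*R\cap l'^*R$, acting on each member, and extending the result uniquely to $l'^*R$ by locality.

  Thus $\s$ is a DOF classifier in $\CC$, and a DOF is small if and only if its values are bijective to elements of $\cU$.
  This holds for cosieves, and is preserved by composition, as $\cU$ is a universe.
  Finally, $\Mon(\s)(d)$ is the category of monomorphisms of $\s(d)$.
  Hence the fibre of $\Mon(\s)^\iso\to\s^\iso$ over $E\in\s^\iso(d)$ is equivalent to a set of subobjects of $E$, and this is $\cU$-small because $\CD$ is.
\end{proof}

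Weber's axioms are finite limits, cartesian closure, a duality involution and a DOF classifier.
The five main axioms of \cite[\S4]{Hel} are finite limits, (C), (N), (Q) and a plentiful DOF classifier.
We conclude:

\begin{cor}\label{cor:elementary}
  For $\CC$ as in Proposition~\ref{propn:classifier}, the weak forms of these two lists of axioms are equivalent.
  They hold if and only if $\CC$ can be presented over a $(2,1)$-category.\qed
\end{cor}

\section{An example without exactness}\label{sec:example}
We end by showing that the exactness hypotheses of \S\ref{sec:enough} cannot be replaced by the remaining 2-topos axioms.

\subsection{Doubly marked categories}
Fix universes $\cU\in\cU'$.
A \defword{marking} of a category is a subcategory containing all the isomorphisms.
Let $\mathcal{M}$ be the 2-category of $\cU'$-small categories equipped with an ordered pair of markings, functors preserving each marking, and \emph{arbitrary} natural transformations.

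\begin{propn}
  In both the strict and the weak sense, $\mathcal{M}$ has finite limits, is cartesian closed, has a plentiful DOF classifier, and satisfies {\upshape(C)} and {\upshape(N)}.
  It admits two inequivalent duality involutions, and does not satisfy {\upshape(Q)}.
\end{propn}
\begin{proof}
  We treat the two markings separately throughout.
  Limits are formed as in $\Cat$, an arrow being marked if its components are.
  The exponential $Y^X$ is the category $\mathcal{M}(X,Y)$, with a transformation marked if its components are.
  This has the required property because a functor on a product preserves a marking if and only if it does so in each variable.

  Let $E\to A\times C$ be a module in $\mathcal{M}$.
  Applying $\mathcal{M}(1,-)$ shows that it is also a module in $\Cat$.
  We claim that an arrow of $E$ is marked as soon as its image $(\alpha,\gamma)$ is.
  Such an arrow factors as a lift of $(\id,\gamma)$ followed by a lift of $(\alpha,\id)$, so by symmetry we need only consider the lift $p\to\gamma\cdot p$.
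  Let $W$ be the free-standing arrow, marked for the marking in question only.
  Regard $\gamma$ as a morphism $W\to C$; it receives a 2-cell from the constant morphism at its domain.
  Acting by this 2-cell on the constant element $p$ gives a morphism $W\to E$ in $\mathcal{M}$ which picks out the arrow $p\to\gamma\cdot p$.
  This proves the claim.

  Conversely, a module of underlying categories, marked in this way, is a module in $\mathcal{M}$.
  So $\Mod(A,C)$ is naturally the same as in $\Cat$.
  Consequently, we obtain one duality involution by taking opposite categories, and another by doing this and also exchanging the two markings.
  They take the object $W$ above to inequivalent objects.

  A groupoid has only one marking.
  Hence groupoids, cores and complete congruences are the same as in $\Cat$, which gives (C) and (N).
  By this and the description of modules, the category of $\cU$-small sets, with all arrows marked, is a plentiful DOF classifier, as it is in $\Cat$.
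  Finally, the kernel of the core inclusion of an object does not depend on its markings.
  Since the free-standing arrow has inequivalent markings, (Q) fails.
\end{proof}

In particular, (Q) is independent of the other main axioms of \cite{Hel}, even when all of Weber's axioms are added to them.

\end{document}
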